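\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}
\title[Commuting diffeomorphisms below class $C^2$]{Spaces of commuting diffeomorphisms are not locally connected below class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberg asked whether the space of commuting diffeomorphisms of the circle or the interval is locally connected. We show that the answer is no in class $C^0$, in class $C^1$, and in class $C^{1+\alpha}$ for every $\alpha<1$. The same holds on every closed manifold, and for the space of codimension one foliations of class $C^r$, $1\le r<2$, on every closed orientable 3-manifold. On the circle there are actions all of whose small neighborhoods have continuum many components. The obstruction is a locally constant transit time, which can be nontrivial on the interval only when Kopell's lemma fails.
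\end{abstract}

\maketitle

The space of $\Z^d$-actions on a compact one-manifold is now known to be connected in several regularities. Navas \cite{Na} proved that the orientation-preserving actions of class $C^1$ form a path-connected space. Eynard-Bontemps and Navas \cite{EN} proved the same in class $C^{1+ac}$, and Bonatti and Eynard-Bontemps \cite{BE} proved that the space of smooth actions on the interval is connected. This work grew out of a question of Rosenberg (see \cite{Yo,EN}) that is local in nature.

\s\n
{\it Question:} Is the space of commuting pairs of diffeomorphisms of the circle, or of the interval, locally connected? Is the space of codimension one foliations of a closed 3-manifold locally connected?
\s

The results above do not decide this, because the paths they produce may travel far from their endpoints. The same is true of the paths of foliations found by Larcanch\'e \cite{La} and Eynard-Bontemps \cite{Ey}. The local question is recorded in \cite{BE} as open in every topology, and Mann \cite{Ma} singles out the case of $\Z^2$-actions on the circle by $C^1$ diffeomorphisms.

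We give a negative answer in all the standard regularities below $C^2$. Fix $d\ge2$. For $r=0$ or $1\le r<2$, let $\A^r(M)$ be the space of $d$-tuples of commuting $C^r$ diffeomorphisms of $M$ (homeomorphisms if $r=0$), with the $C^r$ topology. When $M$ is the interval or the circle we consider only maps that preserve orientation.

\begin{thm}\label{main}
Let $M$ be $[0,1]$ or a closed connected manifold of positive dimension. Then $\A^r(M)$ is not locally connected, for $r=0$ and for every $1\le r<2$.

More precisely, there are actions $\rho$ and $\rho_n$ with $\rho_n\to\rho$ in $\A^r(M)$ for all these $r$, and a neighborhood $U$ of $\rho$ in $\A^0(M)$, such that each $\rho_n$ lies in an open and closed subset of $U$ that misses $\rho$.
\end{thm}

Thus $\rho_n$ cannot be joined to $\rho$ inside $U$ even if the intermediate actions are allowed to be merely continuous. On the circle the failure is more severe.

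\begin{thm}\label{circle}
There is an open set $U\subset\A^0(S^1)$ and there are actions $\rho_\theta\in U$, one for each irrational $\theta\in(0,1)$, with the following properties.
\begin{enumerate}
\item The map $\theta\mapsto\rho_\theta$ is continuous into $\A^r(S^1)$ for every $r<2$.
\item Any two of the $\rho_\theta$ are separated by an open and closed subset of $U$.
\end{enumerate}
In particular, every neighborhood of $\rho_\theta$ in $U\cap\A^r(S^1)$ has continuum many components. Moreover, every action by rotations is a $C^r$ limit of points at which $\A^r(S^1)$ is not locally connected.
\end{thm}

On the interval, the points at which $\A^0$ is not locally connected are dense (Corollary~\ref{dense}). Finally, let $\Fol^r(M)$ be the space of integrable plane fields of class $C^r$ on a 3-manifold $M$, with the $C^r$ topology.

\begin{thm}\label{fol}
Let $1\le r<2$. For every closed orientable 3-manifold $M$, the space $\Fol^r(M)$ is not locally connected. On the 3-torus there is a foliation without compact leaves all of whose sufficiently small neighborhoods have continuum many components. Both statements remain true if $\Fol^r(M)$ is given the $C^0$ topology.
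\end{thm}

The obstruction is elementary. Suppose $f$ and $g$ commute, and that $g$ moves a point $p$ to the left and a point $q$ to the right. This is an open condition, and it prevents the $f$-orbit of $p$ from ever landing on $q$. The number of steps that the orbit takes to pass $q$ is therefore locally constant wherever it is finite. We make this number tend to infinity along a convergent sequence of actions, by opening up a fixed point of $f$ that lies between $p$ and $q$.

The pieces from which our actions are assembled are classical. They are the counterexamples to Kopell's lemma of Pixton \cite{Pi} and Tsuboi \cite{Ts} (see also \cite{DKN}), Denjoy's construction \cite{De}, and a family of maps due to Yoccoz (see \cite{FF}). What is new is the use of the invariants of Section~\ref{invariants} to separate nearby actions. We prove nothing for $r\ge2$, and the remark at the end of Section~\ref{base} explains why the method stops there.

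\s\n
We use the following conventions.
\begin{enumerate}
\item $S^1=\R/\Z$, and $Dh$ is the derivative of $h$.
\item $[u]_\beta=\sup |u(x)-u(y)|/|x-y|^\beta$ is the H\"older seminorm of $u$.
\item A subset is {\it clopen} if it is open and closed.
\item For an action of $\Z^d$, the first two generators are called $f$ and $g$. All our invariants depend only on $f$ and $g$. A commuting pair is regarded as a $\Z^d$-action by letting the other generators act trivially.
\item A homeomorphism of $[0,1]$ is extended to $\R$ by the identity when convenient.
\item Maps $h_n$ converge to $h$ {\it strongly} if they converge uniformly and are bounded in $C^{1+\beta}$ for every $\beta<1$. For diffeomorphisms we require the same of the inverses. By the Arzel\`a--Ascoli theorem, strong convergence implies $C^r$ convergence for all $r<2$. It is preserved by composition.
\end{enumerate}

\section{Tools from one-dimensional dynamics}\label{tools}

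We first recall how to recognize the regularity of a map that is defined piece by piece.

\begin{lemma}\label{glue}
Let $h$ be an orientation-preserving homeomorphism of a compact interval or a circle. Let $O$ be a disjoint union of open intervals such that $O$ and $h(O)$ have full measure. Suppose that on the closure of each component of $O$, the map $h$ is a $C^1$ diffeomorphism onto its image, $\log Dh$ vanishes at both endpoints, and $[\log Dh]_\beta\le\varepsilon$. Then $h$ is a $C^1$ diffeomorphism, $Dh=1$ off $O$, and $[\log Dh]_\beta\le2\varepsilon$.
\end{lemma}

\begin{proof}
In the case of a circle, pass to the universal cover. Put $u=\log Dh$ on $O$ and $u=0$ elsewhere. Suppose $x<y$ do not lie in the same component of $O$. Each of the two points either is outside $O$ or lies in a component that has an endpoint in $[x,y]$. Hence $|u(x)|$ and $|u(y)|$ are at most $\varepsilon|x-y|^\beta$, and so $[u]_\beta\le2\varepsilon$. Since $h(O)$ and $O$ have full measure,
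$$h(y)-h(x)=\big|h([x,y]\cap O)\big|=\int_{[x,y]\cap O}e^u=\int_x^ye^u .$$
Thus $Dh=e^u$.
\end{proof}

For $a\ge1$ define a diffeomorphism $\phi_a:\R\to(0,\pi/a)$ by
$$\phi_a(t)=\int_{-\infty}^t\frac{ds}{a^2+s^2},$$
and put
$$F_{a,b}(\phi_a(t))=\phi_b(t),\qquad G_a^\pm(\phi_a(t))=\phi_a(t\pm1).$$
The maps $F_{a,b}$ form Yoccoz's family. Directly from the definitions,
\begin{equation}\label{commute}
F_{a,b}\circ G_a^\pm=G_b^\pm\circ F_{a,b}.
\end{equation}

\begin{lemma}\label{estimate}
Let $a,b\ge1$ with $a\le2b$. The maps $F_{a,b}$ and $G_a^\pm$ extend to $C^1$ maps of $[0,\pi/a]$ with derivative $1$ at both ends. The function $\log DF_{a,b}$ is $3|b-a|$-Lipschitz, and $\log DG_a^\pm$ is $6$-Lipschitz.
\end{lemma}

\begin{proof}
At the point $x=\phi_a(t)$ we have
$$DF_{a,b}=\frac{a^2+t^2}{b^2+t^2},\qquad DG_a^\pm=\frac{a^2+t^2}{a^2+(t\pm1)^2}.$$
Both tend to $1$ as $|t|\to\infty$. Since $d/dx=(a^2+t^2)\,d/dt$,
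$$\Big|\frac d{dx}\log DF_{a,b}\Big|=\frac{2|t|\,|b^2-a^2|}{b^2+t^2}\le\frac{|b^2-a^2|}{b}\le3|b-a|.$$
With $v(t)=t/(a^2+t^2)$ we also have
$$\frac d{dx}\log DG_a^\pm=2(a^2+t^2)\big(v(t)-v(t\pm1)\big).$$
Now $|v'(\tau)|\le1/(a^2+\tau^2)$. If $|\tau-t|\le1$ then $t^2\le2\tau^2+2$, so $a^2+t^2\le3(a^2+\tau^2)$. The mean value theorem gives the bound $6$.
\end{proof}

A {\it block} with parameter $a$ is a closed interval of length $2\pi/a$. We identify each of its two halves with $[0,\pi/a]$ by a translation. The {\it internal map} of the block is $G_a^-$ on the left half and $G_a^+$ on the right half. It fixes the two ends and the center of the block, and it moves every other point away from the center. The {\it transfer map} from a block with parameter $a$ to a block with parameter $b$ is $F_{a,b}$ on each half. By (\ref{commute}), transfer maps conjugate internal maps to internal maps.

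The parameters we use are
$$a_k=(|k|+K)\log^2(|k|+K),\qquad k\in\Z,$$
where $K\ge10$ is an integer. The total length $L=\sum_k2\pi/a_k$ is finite and tends to $0$ as $K\to\infty$. We always take $K$ large enough that $2L<1$. For $0<\beta<1$ set
$$\varepsilon_\beta(K)=6\pi\,\sup_{s\ge K}\frac{\log^2(s+1)}{s^{1-\beta}}.$$
This is finite, and it tends to $0$ as $K\to\infty$.

\begin{prop}\label{assemble}
Suppose we are given a collection of blocks with disjoint interiors, whose union has full measure in a compact interval or a circle $X$. Let $\sigma$ be a bijection of the collection that preserves the order (or cyclic order) and takes each block with parameter $a_j$ to a block with parameter $a_{j+1}$ or $a_{j-1}$. Then there are commuting diffeomorphisms $f,g$ of $X$ such that
\begin{enumerate}
\item on each block $B$, the map $f$ is the transfer map to $\sigma(B)$ and $g$ is the internal map;
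\item $Df=Dg=1$ off the interiors of the blocks;
\item $[\log Df]_\beta$ and $[\log Dg]_\beta$ are at most $2\varepsilon_\beta(K)$, for every $\beta<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the union of the open half-blocks. Rule (1) defines two commuting order-preserving bijections of the dense set $O$. They extend to commuting homeomorphisms of $X$.

Consider a block with parameter $a=s\log^2s$, $s\ge K$, and let $b$ be the parameter of its image. Then $a\le2b$, $a\ge s$ and $|b-a|\le2\log^2(s+1)$. A $\lambda$-Lipschitz function on an interval of length $\pi/a$ has H\"older seminorm at most $\lambda(\pi/a)^{1-\beta}$. So by Lemma~\ref{estimate}, both $\log Df$ and $\log Dg$ have seminorm at most $\varepsilon_\beta(K)$ on each half-block. Now apply Lemma~\ref{glue}.
\end{proof}

We will also use the standard fact that increasing maps which converge pointwise on a dense set to a homeomorphism converge uniformly on compact sets, as do their inverses.

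\section{Definition of the invariants}\label{invariants}

To show that a space is not locally connected at a point $\rho$, it is enough to find a neighborhood $U$ of $\rho$ and a sequence $\rho_n\to\rho$ such that each $\rho_n$ lies in a clopen subset of $U$ that misses $\rho$. Indeed, a connected subset of $U$ that contains $\rho$ can then contain no $\rho_n$. This section supplies the clopen sets.

\subsection{The transit time}
We state the first invariant for partially defined maps, so that it also applies to holonomy. Fix $0<p<q<1$. A pair of continuous, strictly increasing maps $f,g:[-1,2]\to\R$ is {\it admissible} if
\begin{enumerate}
\item $f$ and $g$ send $[p,q]$ into $[-1,2]$, and $f\circ g=g\circ f$ on $[p,q]$;
\item $f(p)>p$, \ $g(p)<p$ \ and \ $g(q)>q$.
\end{enumerate}
For an admissible pair, put $z_0=p$, and put $z_{k+1}=f(z_k)$ as long as $z_k\le q$. This sequence is increasing. The {\it transit time} $N(f,g)$ is the least $k$ with $z_k>q$, and is $\infty$ if there is no such $k$.

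\begin{lemma}\label{transit}
Give the set of admissible pairs the uniform topology. For every finite $n$, the set $\{N=n\}$ is clopen.
\end{lemma}

\begin{proof}
We claim that $g(z_k)<z_k$ whenever $z_k$ is defined. This holds for $k=0$. If it holds for some $z_k\in[p,q]$, then
$$g(z_{k+1})=g(f(z_k))=f(g(z_k))<f(z_k)=z_{k+1}.$$
Since $g(q)>q$, it follows that no $z_k$ equals $q$.

Hence $N=n$ if and only if $z_1,\dots,z_{n-1}<q<z_n$, and $N>n$ if and only if $z_1,\dots,z_n<q$. These are open conditions. The complement of $\{N=n\}$ is the union of the open sets $\{N=j\}$, $j<n$, and $\{N>n\}$, so $\{N=n\}$ is also closed.
\end{proof}

\subsection{Winding numbers}
Fix $p,q\in\R$. Let $U_{p,q}\subset\A^0(S^1)$ be the open set of actions for which $g$ has a lift $G:\R\to\R$ with $G(p)<p$ and $G(q)>q$.

\begin{lemma}\label{winding}
Two actions in $U_{p,q}$ for which $f$ has different rotation numbers are separated by a clopen subset of $U_{p,q}$.
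\end{lemma}

\begin{proof}
The lift $G$ has a fixed point, and it is the only lift of $g$ that has one. If $F$ is a lift of $f$, then $FGF^{-1}$ is a lift of $g$ with a fixed point, so $F$ commutes with $G$. Therefore $G(F^m(p))<F^m(p)$ for all $m$. On the other hand $G(q+k)>q+k$ for all $k\in\Z$. So $F^m(p)$ never lies in $q+\Z$.

In particular we may normalize $F$ by $q<F(p)<q+1$, and this lift depends continuously on the action. Each of the integers
$$w_m=\lfloor F^m(p)-q\rfloor$$
is then a locally constant function on $U_{p,q}$. The rotation number of $f$ is $\lim w_m/m$ modulo $1$, so actions with different rotation numbers are distinguished by some $w_m$.
\end{proof}

\subsection{Indices}
In higher dimensions we replace the order by the fixed point index \cite{Do}. Recall that $\ind(g,V)\in\Z$ is defined when $V$ is open and $\Fix(g)\cap V$ is compact. It is unchanged if $V$ is replaced by a smaller open neighborhood of $\Fix(g)\cap V$. If $g$ has no fixed point on $\partial V$, it is also unchanged by $C^0$-small perturbations of $g$.

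Let $D,D'$ be open subsets of a closed manifold $M$. Let $U_{D,D'}\subset\A^0(M)$ be the open set of actions for which $g$ has no fixed point on $\partial D\cup\partial D'$.

\begin{lemma}\label{index}
For each $k\in\Z$, the integer $I_k=\ind\big(g,\,D\cap f^{-k}(D')\big)$ is defined and locally constant on $U_{D,D'}$.
\end{lemma}

\begin{proof}
Since $f$ preserves $\Fix(g)$, the map $g$ has no fixed point on $f^{-k}(\partial D')$. So the set $Z=\Fix(g)\cap D\cap f^{-k}(D')$ equals $\Fix(g)\cap\overline D\cap f^{-k}(\overline{D'})$, and is compact. Choose an open set $V\supset Z$ with $\overline V\subset D\cap f^{-k}(D')$.

Let $(f',g')$ be a nearby action. Then $\overline V\subset D\cap f'^{-k}(D')$. By compactness, $\Fix(g')\cap\overline D\cap f'^{-k}(\overline{D'})$ is contained in $V$. Hence
$$I_k(f',g')=\ind(g',V)=\ind(g,V)=I_k(f,g).\qedhere$$
\end{proof}

\section{Computation of the base case}\label{base}

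We now construct the example on the interval. It will be used again in Sections~\ref{higher} and \ref{foliations}.

Fill $(0,L)$ with consecutive blocks $B_k$, $k\in\Z$, in increasing order, where $B_k$ has parameter $a_k$. Fill $(L,2L)$ with the translates $B_k'=B_k+L$. Apply Proposition~\ref{assemble} on $[0,2L]$ to the shift $B_k\mapsto B_{k+1}$, $B_k'\mapsto B_{k+1}'$, and extend by the identity to $[0,1]$. Call the resulting action $\rho=(f,g)$. The point $L$ is fixed, and it separates the two chains of blocks.

To open this fixed point, let $n\ge1$. Discard the blocks $B_k$ with $k>n$ and the blocks $B_k'$ with $k\le-n$. Their total length $\delta_n$ tends to $0$. Close the gap by sliding the remaining blocks $B_k'$ to the left. This gives a single chain
$$C_k=\begin{cases}B_k,&k\le n,\\ B'_{k-2n}-\delta_n,&k>n,\end{cases}$$
which fills $(0,2L-\delta_n)$. The two blocks at the junction have parameters $a_n$ and $a_{1-n}=a_{n-1}$, so Proposition~\ref{assemble} applies to the shift $C_k\mapsto C_{k+1}$. Extend by the identity, and call the resulting action $\rho_n=(f_n,g_n)$.

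Let $p$ be the midpoint of the left half of $B_0$, and let $q$ be the midpoint of the right half of $B_0'$.

\begin{prop}\label{basecase}
The actions $\rho_n$ converge strongly to $\rho$. The pair $\rho$ is admissible, with $N(\rho)=\infty$. For large $n$ the pair $\rho_n$ is admissible, with $N(\rho_n)=2n+1$. As $K\to\infty$, the action $\rho$ converges strongly to the trivial action.
\end{prop}

\begin{proof}
All the maps have derivative $1$ at the ends of their chains. So the extensions by the identity are $C^1$ and satisfy the bound (3) of Proposition~\ref{assemble}, again by Lemma~\ref{glue}. This bound does not depend on $n$, and it tends to $0$ as $K\to\infty$, which proves the last statement.

If $x\in(0,L)$, then $f_n(x)=f(x)$ for large $n$. If $x\in(L,2L)$, then $f_n(x)=f(x+\delta_n)-\delta_n$ for large $n$. On $[2L,1]$ both maps are the identity. So $f_n\to f$ pointwise on a dense set, and hence uniformly. The same argument applies to $g_n$. Together with the uniform bounds, this gives strong convergence.

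By construction $f(p)>p$, $g(p)<p$ and $g(q)>q$. The $f$-orbit of $p$ stays in $(0,L)$, while $q>L$, so $N(\rho)=\infty$.

For large $n$, the point $q$ lies in the interior of the right half of $C_{2n}=B_0'-\delta_n$. So $\rho_n$ is admissible. The point $f_n^k(p)$ is the midpoint of the left half of $C_k$. Therefore $f_n^{2n}(p)<q<f_n^{2n+1}(p)$.
\end{proof}

\s\n
{\it Remark.} For admissible actions of class $C^2$ on $[0,1]$, the transit time is always infinite. Indeed, if it is finite, then $[p,q]$ lies in one component $J$ of the complement of $\Fix(f)$. The map $g$ has a fixed point in $[p,q]$, so it preserves $J$. Kopell's lemma \cite{Ko} then says that $g$ is the identity on $J$, contrary to $g(p)<p$.

\section{Actions on the interval and the circle}

\begin{proof}[Proof of Theorem~\ref{main} for {$M=[0,1]$}]
Let $U\subset\A^0([0,1])$ be the open set on which $f(p)>p$, $g(p)<p$ and $g(q)>q$. Every action in $U$ is admissible. By Lemma~\ref{transit} and Proposition~\ref{basecase}, for large $n$ the set $\{N=2n+1\}$ is a clopen subset of $U$ that contains $\rho_n$ and misses $\rho$.
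\end{proof}

\begin{cor}\label{dense}
The points at which $\A^0([0,1])$ is not locally connected are dense. Every action in $\A^1([0,1])$ whose generators all have derivative $1$ at a given endpoint is a $C^1$ limit of points at which $\A^1([0,1])$ is not locally connected.
\end{cor}

\begin{proof}
Let $\tau$ be an action. In the $C^1$ case we may assume, after a reflection, that the given endpoint is $1$. For $\eta>0$, let $\tau^\eta$ be the action that is an affine copy of $\tau$ on $[0,1-\eta]$ and an affine copy of $\rho$ on $[1-\eta,1]$. In the $C^1$ case the derivatives match at $1-\eta$. If we let $K\to\infty$ as $\eta\to0$, then $\tau^\eta\to\tau$ in the relevant topology.

Replacing $\rho$ by $\rho_n$ gives a sequence converging to $\tau^\eta$. The transit time between the copies of $p$ and $q$ separates its terms from $\tau^\eta$, exactly as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
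Let $\theta\in(0,1)$ be irrational, and write $\{\cdot\}$ for the fractional part. On the circle $\R/L\Z$, place a block with parameter $a_k$ so that its left endpoint is
$$x_k(\theta)=\sum_{j:\ \{j\theta\}<\{k\theta\}}\frac{2\pi}{a_j}.$$
These blocks are disjoint, they have total length $L$, and they are in the same cyclic order as the points $k\theta\in\R/\Z$. So Proposition~\ref{assemble} applies to the shift $k\mapsto k+1$. Rescale the circle to length $1$. Since $L<1$, this does not increase H\"older seminorms. We obtain an action $\rho_\theta=(f_\theta,g_\theta)$ on $S^1$. Collapsing the blocks semiconjugates $f_\theta$ to the rotation by $\theta$, so $f_\theta$ has rotation number $\theta$.

To prove (1), let $\theta'\to\theta$ through irrational numbers. For fixed $j$ and $k$, the inequality $\{j\theta'\}<\{k\theta'\}$ eventually holds if and only if it holds for $\theta$. By dominated convergence, $x_k(\theta')\to x_k(\theta)$ for each $k$. Hence $f_{\theta'}\to f_\theta$ and $g_{\theta'}\to g_\theta$ at every interior point of every block of $\rho_\theta$. These points are dense, so the convergence is uniform. The bounds of Proposition~\ref{assemble} do not depend on $\theta'$, so it is strong.

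To prove (2), note that $x_0(\theta)=0$. So the block of index $0$, and the restriction of $g_\theta$ to it, do not depend on $\theta$. Let $p$ and $q$ be the midpoints of its left and right halves. Then every $\rho_\theta$ lies in $U=U_{p,q}$, and Lemma~\ref{winding} gives (2). By (1), any neighborhood of $\rho_\theta$ contains $\rho_{\theta'}$ for all irrational $\theta'$ near $\theta$. By (2), if the neighborhood lies in $U$, these actions belong to different components of it.

It remains to approximate actions by rotations. As $K\to\infty$, the functions $\log Df_\theta$ and $\log Dg_\theta$ tend to $0$ in every $C^\beta$. The rotation numbers of $f_\theta$ and $g_\theta$ are $\theta$ and $0$. It follows that $f_\theta$ converges strongly to the rotation by $\theta$, and $g_\theta$ to the identity.

Fix an integer $m\ge2$, and define an action $\tau_\theta$ of $\Z^d$, with standard basis $e_1,\dots,e_d$, by
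$$\tau_\theta(e_2)=f_\theta^{\,m}g_\theta,\qquad \tau_\theta(e_i)=f_\theta^{\,m^{i-1}}\quad(i\ne2).$$
Then $\tau_\theta(e_1)=f_\theta$ and $\tau_\theta(e_2-me_1)=g_\theta$. Applying Lemma~\ref{winding} to these two elements of $\Z^d$ shows that $\A^r(S^1)$ is not locally connected at $\tau_\theta$. As $K\to\infty$, the action $\tau_\theta$ converges strongly to the action by rotations with angles $(\theta,m\theta,\dots,m^{d-1}\theta)$. As $m$ and the irrational $\theta$ vary, these vectors are dense in $(\R/\Z)^d$.
\end{proof}

Theorem~\ref{circle} contains the case $M=S^1$ of Theorem~\ref{main}.

\section{Actions on manifolds of higher dimension}\label{higher}

\begin{proof}[Proof of Theorem~\ref{main} for $\dim M=m\ge2$]
Embed $S^{m-1}\times[-1,2]$ in $M$. Let $\psi_t$ be the gradient flow of a linear height function on $S^{m-1}$. Its time-one map has exactly two fixed points, a hyperbolic source and a hyperbolic sink $w_0$. Choose a smooth function $\kappa$ on $[-1,2]$ that equals $1$ on $[0,1]$ and vanishes near the ends. Given a commuting pair $(f,g)$ on $[0,1]$, put
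$$\hat f(w,z)=(w,f(z)),\qquad \hat g(w,z)=(\psi_{\kappa(z)}(w),g(z)),$$
and extend by the identity to $M$. These maps commute, because $\kappa\circ f=\kappa$. From the actions of Section~\ref{base} we obtain actions $\hat\rho_n$ that converge strongly to $\hat\rho$.

Let $W$ be a small open ball about $w_0$. Let $J$ be the open interval between the midpoints of the two halves of $B_0$, and let $J'=J+L$. Put $D=W\times J$ and $D'=W\times J'$. The only fixed point of $g$ in $\overline J$ is the center $c$ of $B_0$, and similarly for $\overline{J'}$. Hence $\hat\rho$ lies in $U=U_{D,D'}$, and so does $\hat\rho_n$ for large $n$.

For all these actions, the second generator has exactly one fixed point in $D$, namely $(w_0,c)$. Its index is $-1$, since it is the product of a sink with a repelling fixed point on a line.

The $f$-orbit of $c$ stays in $(0,L)$, so $I_k(\hat\rho)=0$ for every $k$. On the other hand, $f_n^{2n}(c)$ is the center of $C_{2n}=B_0'-\delta_n$, which lies in $J'$ for large $n$. So $I_{2n}(\hat\rho_n)=-1$. By Lemma~\ref{index}, the set $\{I_{2n}\ne0\}$ is a clopen subset of $U$ that contains $\hat\rho_n$ and misses $\hat\rho$.
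\end{proof}

\section{Foliations on 3-manifolds}\label{foliations}

We need a suspension that depends continuously on the action. Let $F,G$ be commuting increasing diffeomorphisms of $\R$. Choose a smooth function $\chi\ge0$, supported in $(-1,1)$, with $\sum_j\chi(x-j)=1$. Set
$$h_{x,y}=\sum_{j,k\in\Z}\chi(x-j)\,\chi(y-k)\,F^jG^k .$$
Each $h_{x,y}$ is a convex combination of increasing diffeomorphisms, so it is an increasing diffeomorphism. Moreover
$$h_{0,0}=\id,\qquad h_{x+1,y}=h_{x,y}\circ F,\qquad h_{x,y+1}=h_{x,y}\circ G.$$
The graphs $z=h_{x,y}(z_0)$ therefore descend to a foliation of $T^2\times\R$ with holonomies $F$ and $G$. Its tangent plane field is
$$\zeta(F,G)=\ker(dz-P\,dx-Q\,dy),$$
where $P=(\partial_xh_{x,y})\circ h_{x,y}^{-1}$ and $Q=(\partial_yh_{x,y})\circ h_{x,y}^{-1}$.

These formulas involve no derivatives in $z$. So $P$ and $Q$ are of class $C^{1+\beta}$ when $F$ and $G$ are, and strong convergence of the actions gives strong convergence of $P$ and $Q$. If $F$ and $G$ are the identity outside $[0,1]$, then $\zeta(F,G)=\ker dz$ there. If they commute with integer translations, then $\zeta(F,G)$ descends to $T^3$.

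\begin{proof}[Proof of Theorem~\ref{fol}]
Every closed orientable 3-manifold $M$ carries a smooth coorientable foliation \cite{Li}. Such a foliation has a closed transversal, with a neighborhood $D^2\times S^1$ on which the foliation is $\ker d\vartheta$, where $\vartheta$ is the coordinate on $S^1$. Let $s$ be the radial coordinate on $D^2$. Replace $d\vartheta$ by the integrable form
$$\cos\lambda(s)\,d\vartheta+\sin\lambda(s)\,ds,$$
where $\lambda=0$ near $s=0$ and $s=1$, and $\lambda=\pi/2$ on $[\frac13,\frac23]$. We obtain a smooth foliation of $M$ containing a region $T^2\times[-2,3]$ foliated by the tori $T^2\times\{z\}$. On this region, substitute the suspensions of the actions $\rho$ and $\rho_n$ of Section~\ref{base}. This gives plane fields $\zeta_n\to\zeta$ in $\Fol^r(M)$.

Let $\zeta'$ be an integrable $C^1$ plane field that is $C^0$-close to $\zeta$. On $T^2\times[-2,3]$ it is transverse to $\partial_z$, so paths in $T^2$ lift to its leaves by solving an ordinary differential equation. The leaves of $\zeta$ through $T^2\times[-1,2]$ stay in that set. By Gronwall's inequality, if $\zeta'$ is close enough to $\zeta$, then for each $z\in[-1,2]$ the leaf of $\zeta'$ through $(0,0,z)$ contains a graph over the unit square, with heights in $(-2,3)$.

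Let $f'(z)$ and $g'(z)$ be the heights of this graph at $(1,0)$ and $(0,1)$. The maps $f'$ and $g'$ are continuous and strictly increasing. By Gronwall's inequality again, they depend continuously on $\zeta'$ in the $C^0$ topology. For $z\in[p,q]$, both $f'(g'(z))$ and $g'(f'(z))$ are defined, and both equal the height of the graph at $(1,1)$. So $(f',g')$ is admissible for every $\zeta'$ in a small $C^0$-neighborhood $U$ of $\zeta$.

By Lemma~\ref{transit}, the set of $\zeta'\in U$ with $N(f',g')=2n+1$ is clopen in $U$. By Proposition~\ref{basecase}, for large $n$ it contains $\zeta_n$ and misses $\zeta$. This proves the first statement, for both the $C^r$ and the $C^0$ topology.

For the second statement, let $\zeta_\theta$ be the suspension on $T^3$ of the action $\rho_\theta$ of Theorem~\ref{circle}, using the lifts chosen in the proof of Lemma~\ref{winding}. The map $\theta\mapsto\zeta_\theta$ is continuous into $\Fol^r(T^3)$. No leaf of $\zeta_\theta$ is compact, since $f_\theta$ has no periodic point.

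The integrable plane fields transverse to $\partial_z$ form a $C^0$-open set. On it, holonomy defines a continuous map to the space of commuting pairs of circle homeomorphisms. The preimage of $U_{p,q}$ is an open set containing every $\zeta_\theta$, and by Lemma~\ref{winding} any two of them are separated by a clopen subset of it. Every neighborhood of $\zeta_\theta$ inside this set therefore has continuum many components.
\end{proof}

\begin{thebibliography}{DKN}

\bibitem[BE]{BE} C. Bonatti and H. Eynard-Bontemps, {\it Connectedness of the space of smooth actions of $\Z^n$ on the interval}, Ergodic Theory Dynam. Systems {\bf 36} (2016); arXiv:1209.1601.

\bibitem[De]{De} A. Denjoy, {\it Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. {\bf 11} (1932).

\bibitem[DKN]{DKN} B. Deroin, V. Kleptsyn and A. Navas, {\it Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. {\bf 199} (2007).

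\bibitem[Do]{Do} A. Dold, {\it Fixed point index and fixed point theorem for Euclidean neighborhood retracts}, Topology {\bf 4} (1965).

\bibitem[Ey]{Ey} H. Eynard-Bontemps, {\it On the connectedness of the space of codimension one foliations on a closed 3-manifold}, Invent. Math. {\bf 204} (2016); arXiv:1404.5884.

\bibitem[EN]{EN} H. Eynard-Bontemps and A. Navas, {\it The space of $C^{1+ac}$ actions of $\Z^d$ on a one-dimensional manifold is path-connected}, arXiv:2306.17731.

\bibitem[FF]{FF} B. Farb and J. Franks, {\it Groups of homeomorphisms of one-manifolds III: nilpotent subgroups}, Ergodic Theory Dynam. Systems {\bf 23} (2003).

\bibitem[Ko]{Ko} N. Kopell, {\it Commuting diffeomorphisms}, in Global Analysis, Proc. Sympos. Pure Math. {\bf 14}, Amer. Math. Soc., 1970.

\bibitem[La]{La} A. Larcanch\'e, {\it Topologie locale des espaces de feuilletages en surfaces des vari\'et\'es ferm\'ees de dimension 3}, Comment. Math. Helv. {\bf 82} (2007).

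\bibitem[Li]{Li} W. B. R. Lickorish, {\it A foliation for 3-manifolds}, Ann. of Math. {\bf 82} (1965).

\bibitem[Ma]{Ma} K. Mann, {\it Rigidity and flexibility of group actions on the circle}, arXiv:1510.00728.

\bibitem[Na]{Na} A. Navas, {\it Sur les rapprochements par conjugaison en dimension 1 et classe $C^1$}, Compos. Math. {\bf 150} (2014).

\bibitem[Pi]{Pi} D. Pixton, {\it Nonsmoothable, unstable group actions}, Trans. Amer. Math. Soc. {\bf 229} (1977).

\bibitem[Ts]{Ts} T. Tsuboi, {\it Homological and dynamical study on certain groups of Lipschitz homeomorphisms of the circle}, J. Math. Soc. Japan {\bf 47} (1995).

\bibitem[Yo]{Yo} J.-C. Yoccoz, {\it Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle}, Ast\'erisque {\bf 231} (1995).

\end{thebibliography}

\end{document}
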